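\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand\bbH{\mathbb H}
\newcommand\bbR{\mathbb R}
\newcommand\bbS{\mathbb S}
\newcommand\bbZ{\mathbb Z}
\newcommand\cT{\mathcal T}
\newcommand\pa{\partial}
\newcommand\vol{\operatorname{vol}}
\newcommand\Hess{\operatorname{Hess}}
\newcommand\dist{\operatorname{dist}}
\newcommand\SO{\operatorname{SO}}

\begin{document}

\title[$L^2$-torsion of Dehn fillings]{$L^2$-torsion of Dehn fillings of hyperbolic manifolds with cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the $L^2$-torsion of the Dehn fillings of a hyperbolic manifold with toral cusps, of odd dimension at least five, converges at a polynomial rate to a non-zero multiple of the hyperbolic volume. In particular, all long fillings satisfy L\"uck's conjecture on the $L^2$-torsion of aspherical manifolds. We do not assume that the lattice is arithmetic or virtually special. The proof rests on a bound for the density of small eigenvalues in the two middle degrees that is uniform in the filling.
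\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

By a theorem of Thurston \cite{Thu}, the long Dehn fillings of a hyperbolic three-manifold with cusps are hyperbolic, and their volumes tend to the volume of the cusped manifold. This can be read as a statement about determinants. Indeed, L\"uck and Schick \cite{LS} showed that the $L^2$-torsion of a finite volume hyperbolic manifold $M$ of dimension $n=2m+1$, computed on a compact core $M_0$, is
\begin{equation}\label{eq:LS}
 \rho^{(2)}(\widetilde M_0)=(-1)^m\tau_n\vol(M),
\end{equation}
where $\tau_n$ depends only on $n$ and is positive \cite{HS}. Thus in dimension three the $L^2$-torsion is continuous under Dehn filling.

Toral cusps can be filled in any dimension. The long fillings are closed aspherical manifolds that carry metrics of nonpositive curvature \cite{Sch} as well as Einstein metrics \cite{And,Bam}. For $n>3$ they are never hyperbolic, since their fundamental groups contain $\bbZ^{n-2}$. L\"uck has conjectured \cite[Conjecture 11.3]{Luck} that every closed aspherical manifold of dimension $2m+1$ is $L^2$-acyclic, is of determinant class, and satisfies $(-1)^m\rho^{(2)}\ge0$. Above dimension three, the known computations of non-zero $L^2$-torsion start from locally symmetric spaces \cite{HS,Olb} and use the sum, product and fibration formulas. These do not reach Dehn fillings, because $\pi_1(M)$ does not inject into the filled group. One has instead to show that Fuglede--Kadison determinants converge along a family of quotients of $\pi_1(M)$. This is the approximation problem for determinants \cite{LuckApp}, whose answer is negative in general \cite{Kam}.

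In the present paper we solve this problem for Dehn fillings. Let $M$ be a noncompact oriented hyperbolic manifold of finite volume whose cusp sections $T_i$ are tori. Given primitive classes $\gamma_i\in\pi_1(T_i)$, let $M_\gamma$ be obtained from $M_0$ by attaching copies of $D^2\times\mathbb T^{n-2}$ so that each $\gamma_i$ bounds a disk. Let $\ell$ be the smallest of the lengths of the $\gamma_i$ in fixed cusp sections.

\begin{mainthm}[Continuity of $L^2$-torsion under Dehn filling]\label{thm:main}
Suppose that $n=2m+1\ge5$. There are constants $\ell_0$ and $C$, depending only on $M$ and the cusp sections, such that for $\ell\ge\ell_0$ the manifold $M_\gamma$ is $L^2$-acyclic, has positive Novikov--Shubin invariants, and satisfies
\[
 \left|\rho^{(2)}(\widetilde M_\gamma)-(-1)^m\tau_n\vol(M)\right|\le C\ell^{-1/8}.
\]
In particular, $(-1)^m\rho^{(2)}(\widetilde M_\gamma)>0$ for all sufficiently long fillings.
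\end{mainthm}

\begin{remark}
By the $L^2$-version of the Cheeger--M\"uller theorem \cite{BFKM}, the same holds for the analytic $L^2$-torsion of any metric on $M_\gamma$. We do not determine the sign or the true order of the error, which is $\ell^{-2}$ in dimension three \cite{NZ}.
\end{remark}

Let us describe the proof. The filled groups converge to $\pi_1(M)$, so the spectral measures converge weakly, and the only issue is the spectrum near zero. We study it on the hyperbolic manifold $X$ that covers $M$ with group $\pi_1(M_\gamma)$. The integral identity of Donnelly and Xavier \cite{DX} gives a spectral gap outside the degrees $m$ and $m+1$. In those two degrees there is no gap even on $\bbH^n$, and we show instead that the von Neumann dimension of the spectrum in $[0,\lambda^2]$ is $O(\lambda\log(1/\lambda))$, uniformly in $\gamma$.

If this failed, we could find forms of very small energy converging to a harmonic $m$-form on $\bbH^n$ that is pulled back from a form $\eta$ on the sphere at infinity. Stokes' theorem on $X$ then forces $\eta\wedge g^*\eta=0$ for every $g\in\pi_1(M)$, which contradicts the Borel density theorem. Bounding a spectral density through a commutator with a bounded function is in the spirit of Putnam's inequality \cite{Put}. Boundary values of closed forms in negative curvature are a tool of Pansu \cite{Pan}.

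The closest earlier work is that of Petrosyan and Sun \cite{PS}. They show that suitable deep fillings of a large class of virtually special groups preserve $L^2$-Betti numbers, and deduce the Singer conjecture for sequences of fillings of finite covers of arithmetic manifolds. Their method combines L\"uck approximation with the Atiyah conjecture, so it concerns the kernel of the Laplacian and does not estimate the nearby spectrum. The difficulty of the two middle degrees also appears in the work of Avramidi, Okun and Schreve on branched covers \cite{AOS}.

In \S\ref{sec:geom} we fix conventions and study the geometry of a filling. Section \ref{sec:forms} contains the estimates for forms on $X$, and \S\ref{sec:small} the bound on the small eigenvalues. In \S\ref{sec:torsion} we transfer this bound to cochains and prove Theorem \ref{thm:main}.

\section{Dehn fillings and $L^2$-torsion}\label{sec:geom}

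In this section we recall the definition of $L^2$-torsion and prove the geometric lemmas that we need.

\subsection{$L^2$-torsion}
Consider a regular covering, with group $Q$, of a finite complex. Let $\mu_p$ be the spectral measure, with respect to the von Neumann trace, of the combinatorial Laplacian on square summable $p$-cochains. If $\mu_p([0,t])=O(t^a)$ for some $a>0$ and all $p$, then the covering is $L^2$-acyclic with positive Novikov--Shubin invariants. It is then of determinant class, and its $L^2$-torsion is
\begin{equation}\label{eq:rho}
 \rho^{(2)}=-\frac12\sum_p(-1)^p\,p\int\log t\;d\mu_p(t).
\end{equation}
The integrals are the logarithms of the Fuglede--Kadison determinants. See \cite[Chapters 2 and 3]{Luck}.

\subsection{Fillings}
Write $M=\Gamma\backslash\bbH^n$. Choose disjoint cusp neighborhoods $[-1,\infty)_s\times T_i$ with metric $ds^2+e^{-2s}|dx|^2$, and put $s=-1$ elsewhere. We call $s$ the \textbf{depth}, and take $M_0=\{s\le0\}$. From now on the $\gamma_i$ may be any non-zero elements of $\pi_1(T_i)$. Then $M_\gamma$ is an orbifold, and it is a manifold when they are primitive. Let $N$ be the normal closure of the $\gamma_i$ in $\Gamma$, and set
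\[
 Q=\Gamma/N,\qquad X=N\backslash\bbH^n,\qquad X_0=\{s\le0\}\subset X,\qquad L=\log(\ell/7).
\]
Constants never depend on $\gamma$, and $\ell$ is always assumed large in terms of the other parameters of a statement. We fix a smooth $\chi:\bbR\to[0,1]$ equal to $0$ near $(-\infty,0]$ and to $1$ near $[1,\infty)$.

At depth $L$ the $\gamma_i$ are longer than $2\pi$. By the Gromov--Thurston construction (see \cite{BlH,Sch,And}), the hyperbolic metric on $\{s\le L\}$ extends to a metric of nonpositive curvature on $M_\gamma$. This extension is a warped product on $D^2\times\bbR^{n-2}$, invariant under rotations and translations, so it also applies to orbifold fillings. We put $s=L$ on the attached pieces.

The universal cover $Y$ of $M_\gamma$ is a Hadamard manifold \cite[Chapter III.$\mathcal G$]{BH}. Both $X$ and $Y$ contain the $Q$-cover of $\{s\le L\}$, and we identify these two subsets. Distances, balls, segments $[z,z']$ and angles $\angle_y(z,z')$ always refer to $Y$. A ball $B(y,R)$ with $s(y)+R\le L$ is isometric to a ball in $\bbH^n$, and we call it \textbf{hyperbolic}.

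For $0\le a\le L$, each component of $\{s\ge a\}$ in $Y$ is locally convex, hence convex and simply connected. It follows that $N\cap\pi_1(T_i)=\bbZ\gamma_i$. The cusps of $X$ therefore have cross-sections
\[
 \bbR^{n-1}/\bbZ\gamma_i=\bbS^1\times\bbR^{n-2}.
\]
We call a component $\cT$ of $\{s\ge0\}\subset Y$ a \textbf{tube}. For $o\in X_0$, let $o_\cT$ be the point of depth $L$ in $\cT$ nearest to $o$. Inside $\cT$, the segment $[o,o_\cT]$ is a vertical line $\{x=x_0\}$.

Let $r_o$ be the distance to $o$, a convex function. If $[o,z]\subset\{s\le L\}$, then $\Hess r_o=\coth r_o\,(g-dr_o^2)$ at $z$. If only a final piece of length $t$ lies in $\{s\le L\}$, the Riccati equation still gives
\begin{equation}\label{eq:hess}
 \tanh t\,(g-dr_o^2)\le\Hess r_o\le\coth t\,(g-dr_o^2)\quad\text{at }z.
\end{equation}

\begin{lemma}\label{lem:angle}
If $[z,z']$ misses a hyperbolic ball $B(y,R)$, then $\angle_y(z,z')\le\pi/(\cosh R-1)$.
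\end{lemma}

\begin{proof}
We may assume that the angle is not zero. The geodesic cone from $y$ over $[z,z']$ is a ruled triangle. Its curvature is at most $0$, and at most $-1$ inside the ball, where its area is at least $(\cosh R-1)\angle_y(z,z')$. By Gauss--Bonnet this area is at most $\pi$.
\end{proof}

\begin{lemma}\label{lem:tube}
Let $o\in X_0$, and let $z=(s,x)\in\cT$ with $s\le L/2$. Put $\varrho=e^{-s}\dist(x,x_0)$, using the flat distance in the cross-section. Then $|\nabla r_o+\nabla s|\le C(\varrho^{-1}+e^{-L/2})$ at $z$.
\end{lemma}

\begin{proof}
We may assume $\varrho\ge1$. Let $R=\min(\sinh^{-1}\varrho,L/2)$, so that $B(z,R)$ is hyperbolic. The projection to the convex set $\cT\cap\{s\ge s(z)\}$ is $1$-Lipschitz, fixes $z$, and maps $[o,o_\cT]$ into the vertical line. A segment of length less than $R$ from $z$ to that part of the line would lift to the upper half-space. There, every lift of the line is at distance at least $\sinh^{-1}\varrho$ from $z$. So $[o,o_\cT]$ misses $B(z,R)$, and $\angle_z(o,o_\cT)\le Ce^{-R}$ by Lemma \ref{lem:angle}.

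Finally, $[z,o_\cT]$ stays in $\cT$ and climbs to depth $L$. It therefore makes an acute angle with $\nabla s$ whose sine is at most $e^{s-L}$.
\end{proof}

\subsection{Test functions}
Fix $y\in X_0$. For $y'\in Qy$, let $\nu_R(y',z)\ge1$ be the number of points of $Qy$ within distance $R$ of $[y',z]$.

\begin{lemma}\label{lem:sum}
For every $\alpha>0$ there is $R$ such that, for all $o,z\in Y$,
\[
 \sum_{y'\in Qy\setminus\{o,z\},\ \angle_{y'}(o,z)\ge\alpha}\nu_R(y',z)^{-2}\le2.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:angle}, we can choose $R$ so that all these points lie within $R/2$ of $[o,z]$. List them as $y_1,y_2,\dots$ in the order of their projections to $[o,z]$, starting from $z$. By convexity, $[y_j,z]$ passes within $R$ of $y_1,\dots,y_j$. Hence $\nu_R(y_j,z)\ge j$.
\end{proof}

Let $\varphi$ be a smooth function on the unit sphere of $T_yY$, and let $\hat\varphi(z)$ be its value on the direction of $[y,z]$. For $a\ge3$ set
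\begin{equation}\label{eq:psi}
 \psi=\bigl(1-\chi(s-a)\bigr)\chi(r_y-1)\,\hat\varphi+\chi(s-a)\,\hat\varphi(y_\cT),
\end{equation}
where $\cT$ is the tube containing the point in question. This bounded function is locally constant on $\{s\ge a+1\}$, so we may regard it as a function on $X$. By Lemma \ref{lem:angle}, it vanishes at $z$ unless the direction of $[y,z]$ is within $Ce^{-a}$ of the support of $\varphi$.

\begin{lemma}\label{lem:psi}
For every $R$ there is $C=C(R,a,\|\varphi\|_{C^1})$ such that
\[
 |d\psi(z)|\le C\,\nu_R(y,z)^{-2}\bigl(e^{-r_y(z)/4}+e^{-L/2}\bigr)\quad\text{for }s(z)\le a+1.
\]
\end{lemma}

\begin{proof}
We may assume $r=r_y(z)\ge4$. It suffices to estimate $|d\hat\varphi(z)|$ and, when $s(z)\ge a$, the angle $\angle_y(z,y_\cT)$. We bound each of them both by $C(e^{-r/2}+e^{-L})$ and by $Ce^{-c\nu_R(y,z)}$. The lemma follows by taking the geometric mean.

Let $G$ be the set of $w\in[y,z]$ with $s(w)\le R+1$, $r_y(w)\ge1$ and $r_z(w)\ge2R+10$. A ball of radius $R+1$ contains boundedly many points of $Qy$, so $G$ has length $|G|\ge c\nu_R(y,z)-C$.

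A normal Jacobi field $J$ along $[y,z]$ with $J(0)=0$ and $|J'(0)|=1$ has nondecreasing norm, equal to $\sinh t$ for $t\le L$. By \eqref{eq:hess}, $(\log|J|)'\ge\tanh1$ on $G$. This gives both bounds for $d\hat\varphi$.

The point of $[z,y_\cT]$ at distance $t$ from $z$ has depth at least $\min(t-1,L)$. Its distance from a point $w$ is therefore at least
\begin{equation}\label{eq:avoid}
 \max\bigl(r_z(w)-t,\ \min(t-1,L)-s(w)\bigr).
\end{equation}
Taking $w=y$ and using Lemma \ref{lem:angle} gives the first bound for the angle. For the second, let $w$ move at unit speed from $z$ to $y$, and put $\theta=\angle_w(z,y_\cT)$. Then $\cos\theta$ is the derivative of $r_{y_\cT}(w)$. So $\theta$ is nonincreasing, and \eqref{eq:hess} gives $\theta'\le-\tanh(1)\sin\theta$ on $G$. For $w\in G$, the ball $B(w,2)$ misses $[z,y_\cT]$ by \eqref{eq:avoid}, so $\theta\le\pi/2$ there. Hence $\tan(\theta/2)\le e^{-|G|\tanh1}$ at $y$, unless $G$ is empty, in which case the bound is trivial.
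\end{proof}

\section{Analysis of forms on the cusped covering}\label{sec:forms}

In this section we show that an $m$-form of small energy on $X$ is almost tangent to the distance spheres of $Y$. All forms are real and smooth, with $\omega$ and $D\omega$ in $L^2$, where $D=d+d^*$.

\subsection{The Donnelly--Xavier identity}
For a vector field $Z$ and a local orthonormal frame $e_j$, put
\[
 S_Z(\omega)=\tfrac12|\omega|^2\operatorname{div}Z-\sum_j\langle\iota_{e_j}\omega,\iota_{\nabla_{e_j}Z}\omega\rangle .
\]
Integrating $\langle\mathcal L_Z\omega,\omega\rangle$ and using Cartan's formula, as in \cite{DX}, gives
\begin{equation}\label{eq:DX}
 \Bigl|\int_XS_Z(\omega)\Bigr|
 =\Bigl|\int_X\langle\iota_Zd\omega,\omega\rangle+\langle\iota_Z\omega,d^*\omega\rangle\Bigr|
 \le2\int_X|\omega||D\omega|\qquad\text{if }|Z|\le1.
\end{equation}
Since $X$ is complete, this is valid when $\nabla Z$ is bounded, apart from a possible $O(1/r)$ singularity at one point. We will use the rule
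\begin{equation}\label{eq:leib}
 S_{fZ}(\omega)=fS_Z(\omega)+\tfrac12|\omega|^2Zf-\langle\iota_{\nabla f}\omega,\iota_Z\omega\rangle .
\end{equation}
If $Z$ is a unit field with $\nabla Z=u(g-Z\otimes Z)$ and $\omega$ has degree $p$, then
\begin{equation}\label{eq:umb}
 S_Z(\omega)=u\bigl((m-p)|\omega|^2+|\iota_Z\omega|^2\bigr).
\end{equation}
In the cusps this applies to $Z=-\nabla s$, with $u=1$.

\subsection{The cusps}
Write $\iota_s=\iota_{\nabla s}$, and let $\pa_s$ and $\pa_x$ act on the coefficients of a form in the coframe $ds,e^{-s}dx_j$. Set
\[
 \mathcal E(\omega)=\int_{X_0}|\omega|^2+\|\omega\|\|D\omega\|+\|D\omega\|^2 .
\]

\begin{lemma}\label{lem:cusp}
For every $m$-form $\omega$ and every $a\ge0$,
\[
 \int_{s\ge0}\bigl(|\iota_s\omega|^2+|e^s\pa_x\omega|^2\bigr)+\int_{a\le s\le a+1}|\omega|^2\le C\mathcal E(\omega).
\]
\end{lemma}

\begin{proof}
Let $\sigma=\chi(s+1)\omega$, so that $\int|\sigma||D\sigma|+\|D\sigma\|^2\le C\mathcal E(\omega)$. Taking $Z=-\nabla s$ in \eqref{eq:DX} bounds $\|\iota_s\sigma\|^2$.

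Next take $Z=-f(s)\nabla s$, where $f$ decreases linearly from $1$ to $0$ on $[a,a+1]$ and is otherwise locally constant. By \eqref{eq:leib}, $S_Z(\sigma)\ge\frac12|\sigma|^2-|\iota_s\sigma|^2$ on this layer, and $S_Z(\sigma)\ge0$ elsewhere. This bounds the last term.

For the remaining term we use the formula $\|D\sigma\|^2=\|\nabla\sigma\|^2-m(m+1)\|\sigma\|^2$. In our coframe the covariant derivatives are $\pa_s$ and $e^s\pa_{x_j}+A_j$. The constant matrices $A_j$ exchange the components with and without $ds$, and
\[
 \sum_j|A_j\sigma|^2=m|\sigma|^2+|\iota_s\sigma|^2.
\]
Since the volume form is $e^{-2ms}ds\,dx$, we also have $\|\pa_s\sigma\|\ge m\|\sigma\|$. In the cross terms we integrate by parts in $x$, so that the derivative falls on the components without $ds$. We obtain
\[
 \|D\sigma\|^2\ge\|e^s\pa_x\sigma\|^2-C\|e^s\pa_x\sigma\|\,\|\iota_s\sigma\|,
\]
and the lemma follows.
\end{proof}

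\subsection{The radial estimate}

\begin{proposition}\label{prop:radial}
If $p\ne m,m+1$, the Hodge Laplacian on $p$-forms on $X$ has no spectrum below $1/16$. For every $m$-form $\omega$ and every $o\in X_0$,
\begin{equation}\label{eq:radial}
 \int_{s\le1}|\iota_{\nabla r_o}\omega|^2\le2\|\omega\|\|D\omega\|+\frac CL\,\mathcal E(\omega).
\end{equation}
\end{proposition}

\begin{proof}
Choose $f(s)\in[0,1]$ equal to $1$ for $s\le1$ and to $0$ for $s\ge L/2$, with $|f'|\le C/L$. The field $Z=f\nabla r_o-(1-f)\nabla s$ is defined on $X$ and satisfies $|Z|\le1$. Put $V=\nabla r_o+\nabla s$, so that $\langle V,\nabla s\rangle=|V|^2/2$. By \eqref{eq:leib},
\[
 S_Z(\omega)=fS_{\nabla r_o}(\omega)+(1-f)S_{-\nabla s}(\omega)
 +f'\bigl(\tfrac14|V|^2|\omega|^2-\langle\iota_s\omega,\iota_V\omega\rangle\bigr).
\]
On $\{s\le L/2\}$ we have $\Hess r_o=u(g-dr_o^2)+O(e^{-L})$, with $u=\coth r_o$ or $u=1$. Indeed, either all of $[o,z]$ lies in $\{s\le L\}$, or \eqref{eq:hess} applies with $t=L/2$.

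If $p<m$, then \eqref{eq:umb} gives $S_Z(\omega)\ge\frac12|\omega|^2$, so $\|\omega\|\le4\|D\omega\|$. The Hodge star gives the same for $p>m+1$.

If $p=m$, then \eqref{eq:DX} bounds the left side of \eqref{eq:radial} by
\[
 2\|\omega\|\|D\omega\|+Ce^{-L}\int_{s\le L/2}|\omega|^2
 +\frac CL\int_{0\le s\le L/2}\bigl(|V|^2|\omega|^2+|\iota_s\omega|^2\bigr).
\]
By Lemma \ref{lem:tube}, $|V|^2\le C(\varrho^{-2}+e^{-L})$. Since $n-2\ge3$, Hardy's inequality in the factor $\bbR^{n-2}$ of each cross-section gives $\int\varrho^{-2}|\omega|^2\le4\int|e^s\pa_x\omega|^2$. Lemma \ref{lem:cusp} now bounds every term; in particular it gives $\int_{s\le L/2}|\omega|^2\le CL\mathcal E(\omega)$.
\end{proof}

\section{Dehn filling and small eigenvalues}\label{sec:small}

For $0<\lambda<1/4$, let $P$ be the spectral projection for $[0,\lambda^2]$ of the Hodge Laplacian on $m$-forms on $X$, and let $E$ be its range. Set
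\[
 \beta(z)=\operatorname{tr}P(z,z),\qquad b=\max_{X_0}\beta,\qquad F(\lambda)=\dim_QE=\int_M\beta .
\]
This section is devoted to the proof of the following estimate.

\begin{theorem}\label{thm:small}
There are $\ell_0$ and $C$ such that $b\le C\lambda$ and $F(\lambda)\le C\lambda\log(1/\lambda)$ for all $\ell\ge\ell_0$ and all $0<\lambda<1/4$.
\end{theorem}

\subsection{Reduction to the thick part}
Take an orthonormal basis of the $L^2$-forms on a fundamental domain for $Q$, and let $\omega_j$ be its image under $P$. Then
\begin{equation}\label{eq:frame}
 \sum_{q\in Q}\sum_j|q\omega_j(z)|^2=\beta(z),\qquad\sum_j\|\omega_j\|^2=F,\qquad
 \sum_j\mathcal E(\omega_j)\le C(b+\lambda F).
\end{equation}
On a unit ball at depth $s$, the covering $\bbH^n\to X$ has multiplicity at most $Ce^s$, because the cusps of $X$ have rank one. Elliptic estimates on $\bbH^n$ therefore give $\beta\le Ce^s$. So $b$ and $F$ are bounded, and $\int_{M\cap\{s\ge a\}}\beta\le Ce^{-a}$. On the other hand, summing Lemma \ref{lem:cusp} over the $\omega_j$ gives
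\begin{equation}\label{eq:layers}
 \int_{M\cap\{s\le a\}}\beta\le C(1+a)(b+\lambda F).
\end{equation}
Take $a=\log(1/\lambda)$ and absorb the term containing $F$. For small $\lambda$ we get
\begin{equation}\label{eq:Fb}
 F\le C\bigl(b\log(1/\lambda)+\lambda\bigr).
\end{equation}
It thus suffices to prove that $b\le C\lambda$.

\textbf{Suppose that this is false.} Then there is a sequence of pairs $(\gamma,\lambda)$ with $\ell\to\infty$ and $b/\lambda\to\infty$. We suppress its index. Since $b$ is bounded, $\lambda\to0$, and \eqref{eq:Fb} gives $\lambda F=o(b)$.

Choose $y\in X_0$ with $\beta(y)=b$. After passing to a subsequence and translating by $Q$, these points have lifts converging to some $y_\infty\in\bbH^n$. We use the covering map to identify $B(y,L)$ with the ball in $\bbH^n$ about the lift of $y$.

\subsection{Extracting a plane wave}
Fix $\varepsilon\in(0,1)$ such that, for every term of the sequence, distinct points of $Qy$ are more than $3\varepsilon$ apart. For $i\ge1$, let $R_i$ be given by Lemma \ref{lem:sum} with $\alpha=1/(2i)$. For $o\in Qy$, define quadratic forms on $E$ by
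\begin{align*}
 \mathcal A_o(\omega)&=\int_{B(y,\varepsilon)}|\iota_{\nabla r_o}\omega|^2,\\
 \mathcal B^\alpha_{i,o}(\omega)&=\int_{B(y,i)}|\omega|^2
 +\int_{s(z)\le i,\ \angle_y(o,z)\ge\alpha}\nu_{R_i}(y,z)^{-2}|\omega(z)|^2\,dz .
\end{align*}
The last integral is omitted if $o=y$.

\begin{lemma}\label{lem:select}
There are constants $C_i$ with the following property. For every $k$, and every sufficiently late term of the sequence, there are $\omega\in E$ and $o\in Qy$ such that
\[
 |\omega(y)|=1,\qquad\lambda\|\omega\|^2\le\frac1k,\qquad\mathcal A_o(\omega)\le\frac1k,\qquad
 \mathcal B^{1/i}_{i,o}(\omega)\le C_i\quad(1\le i\le k).
\]
\end{lemma}

\begin{proof}
We assign to the form $q\omega_j$ the center $qy$, and sum over $q$ and $j$ after translating each integral by $q^{-1}$. The balls $B(q^{-1}y,\varepsilon)$ are disjoint and lie in $\{s\le1\}$. So \eqref{eq:radial} and \eqref{eq:frame} give
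\begin{equation}\label{eq:sumA}
 \sum_{q,j}\mathcal A_{qy}(q\omega_j)\le\sum_j\int_{s\le1}|\iota_{\nabla r_y}\omega_j|^2
 \le2\lambda F+\frac CL(b+\lambda F)=o(b).
\end{equation}
In the same way, Lemma \ref{lem:sum} and \eqref{eq:layers} give constants $K_i$ such that
\begin{equation}\label{eq:sumB}
 \sum_{q,j}\mathcal B^{1/(2i)}_{i,qy}(q\omega_j)\le\int_{B(y,i)}\beta+2\sum_j\int_{s\le i}|\omega_j|^2\le K_ib .
\end{equation}

For $o\ne y$, the unit fields $\nabla r_o$ are uniformly Lipschitz on $B(y,\varepsilon)$, by \eqref{eq:hess}. Given $\vartheta>0$, we can therefore divide $Qy$ into at most $J=J(\vartheta)$ classes, one of which is $\{y\}$, so that within each class these fields differ by at most $\vartheta$. We choose $\vartheta$, depending only on $k$, so that $2k\vartheta^2K_1\le1/8$ and so that the angles at $y$ within a class are at most $1/(2k)$.

Pick a representative $o$ of each class $\mathcal C$, and put
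\[
 h_{\mathcal C}=k\mathcal A_o+\sum_{i\le k}2^{-i-2}K_i^{-1}\mathcal B^{1/i}_{i,o}.
\]
For $o'\in\mathcal C$ and $i\le k$ we have
\[
 \mathcal A_o(\omega)\le2\mathcal A_{o'}(\omega)+2\vartheta^2\int_{B(y,1)}|\omega|^2,
 \qquad\mathcal B^{1/i}_{i,o}\le\mathcal B^{1/(2i)}_{i,o'}.
\]
By \eqref{eq:sumA} and \eqref{eq:sumB}, the sum of all the $h_{\mathcal C}(q\omega_j)$, with $\mathcal C$ the class of $qy$, is eventually at most $b/2$. Since $\sum|q\omega_j(y)|^2=b$, some class satisfies
\begin{equation}\label{eq:trace}
 \sum_{qy\in\mathcal C}\sum_j\bigl(|q\omega_j(y)|^2-h_{\mathcal C}(q\omega_j)\bigr)\ge\frac b{2J}.
\end{equation}

Let $T$ send a square summable sequence $f$ to $\sum_{qy\in\mathcal C}\sum_jf_{q,j}\,q\omega_j$. This is a restriction of $P$, so $\|T\|\le1$. The left side of \eqref{eq:trace} is the trace of the quadratic form $|Tf(y)|^2-h_{\mathcal C}(Tf)$. Its first term has rank at most $2^n$, so it has at most $2^n$ positive eigenvalues. Hence there is a unit vector $f$ with
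\[
 |Tf(y)|^2-h_{\mathcal C}(Tf)\ge\frac b{2^{n+1}J}.
\]
The form $\omega=Tf/|Tf(y)|$ satisfies $h_{\mathcal C}(\omega)\le1$ and $\|\omega\|^2\le2^{n+1}J/b$. As $\lambda/b\to0$, the lemma follows with $C_i=2^{i+2}K_i$.
\end{proof}

We now let $k\to\infty$ along a diagonal subsequence. The forms $\omega$ are bounded in $L^2$ on every ball of $\bbH^n$, and $\|D^j\omega\|\le\lambda^j\|\omega\|\to0$ for every $j\ge1$. A subsequence therefore converges smoothly on compact sets to a closed and coclosed form $\omega_\infty$ with $|\omega_\infty(y_\infty)|=1$. In particular, $\omega_\infty$ is real analytic.

Suppose that $r_y(o)$ stays bounded along a subsequence. Then $\omega_\infty$ is annihilated by the radial field of some point of $\bbH^n$, first on $B(y_\infty,\varepsilon)$ and then everywhere by analyticity. Being closed, it is the pull-back of a form on a sphere by the radial projection. Such a form of positive degree is unbounded near the center unless it vanishes, which is a contradiction.

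Thus $r_y(o)\to\infty$. We may assume that the direction of $[y,o]$ converges to that of a point $\xi$ of the sphere at infinity $\bbS^{2m}$. For $y'\in B(y,\varepsilon)$, the segment $[y',o]$ stays within $\varepsilon$ of $[y,o]$. So on this ball $\nabla r_o$ converges to the unit field tangent to the geodesics issuing from $\xi$. As before, this field annihilates $\omega_\infty$ everywhere. Hence
\begin{equation}\label{eq:plane}
 \omega_\infty=\pi_\xi^*\eta,
\end{equation}
where $\pi_\xi:\bbH^n\to\bbS^{2m}\setminus\{\xi\}$ is the projection along those geodesics and $\eta$ is a smooth $m$-form, not identically zero.

\subsection{The flux at infinity}

\begin{lemma}\label{lem:flux}
For every $g\in\Gamma$, we have $\eta\wedge g_*\eta=0$ on $\bbS^{2m}\setminus\{\xi,g\xi\}$.
\end{lemma}

\begin{proof}
Let $\varphi\in C^\infty(\bbS^{2m})$ vanish near $\xi$ and $g\xi$. Regard it as a function of directions at $y$, and define $\psi$ by \eqref{eq:psi}. We fix $a$ so large that the directions of the points of $\operatorname{supp}\psi$ stay away from $\xi$ and $g\xi$. The element $g$ acts on $X$ and $Y$ through $Q$. Since $\psi$ and $d\psi$ are bounded, Stokes' theorem on $X$ gives
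\begin{equation}\label{eq:stokes}
 \Bigl|\int_Xd\psi\wedge\omega\wedge g\omega\Bigr|\le2\lambda\|\omega\|^2\sup|\varphi|\longrightarrow0 .
\end{equation}

To pass to the limit we must control the integral far from $y$. The segments $[y,z]$ and $[gy,z]$ stay within the bounded distance $r_y(gy)$ of each other. So, when $r_y(z)$ and $L$ are large, their initial directions define nearby points of $\bbS^{2m}$. Moreover, the direction of $[gy,go]$ converges to $g\xi$. Consequently there is a fixed $i\ge a+1$ such that, for late terms of the sequence,
\[
 \angle_y(o,z)\ge1/i\quad\text{and}\quad\angle_{gy}(go,z)\ge1/i
\]
for all $z\in\operatorname{supp}d\psi$ outside a fixed ball about $y$.

Choose a fixed $R\ge R_i+r_y(gy)$. Then $\nu_R(y,z)$ dominates both $\nu_{R_i}(y,z)$ and $\nu_{R_i}(gy,z)$. Lemma \ref{lem:psi}, the bound on $\mathcal B^{1/i}_{i,o}(\omega)$ and the Cauchy--Schwarz inequality give, for large $t$,
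\[
 \int_{X\setminus B(y,t)}|d\psi|\,|\omega|\,|g\omega|\le C\bigl(e^{-t/4}+e^{-L/2}\bigr).
\]

On compact subsets of $\bbH^n$, the functions $\psi$ converge in $C^1$ to the function $\psi_\infty$ given by \eqref{eq:psi}, with $\hat\varphi(y_\cT)$ replaced by the value of $\varphi$ at the center of the horoball. From \eqref{eq:stokes} we conclude that
\[
 \int_{\pa B(y_\infty,t)}\psi_\infty\,\omega_\infty\wedge g\omega_\infty
 =\int_{B(y_\infty,t)}d\psi_\infty\wedge\omega_\infty\wedge g\omega_\infty=O(e^{-t/4}).
\]
In the ball model, $\psi_\infty$ extends continuously to the boundary with values $\varphi$, and vanishes near $\xi$ and $g\xi$. Away from these two points, $\omega_\infty$ and $g\omega_\infty$ extend smoothly by \eqref{eq:plane}. Letting $t\to\infty$ gives $\int\varphi\,\eta\wedge g_*\eta=0$. Since $\varphi$ was arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:small}]
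By Lemma \ref{lem:flux}, the wedge product of any two $\Gamma$-translates of $\eta$ vanishes. Loxodromic fixed points are dense, so $\eta$ is defined and non-zero at the attracting fixed point of some loxodromic $h\in\Gamma$. In suitable stereographic coordinates, $h(x)=\kappa Ox$ with $0<\kappa<1$ and $O\in\SO(2m)$. Along a subsequence with $O^j\to1$, the forms $\kappa^{-mj}(h^j)^*\eta$ converge, locally uniformly on $\bbR^{2m}$, to a constant form $\eta_0\ne0$. Therefore
\[
 \eta_0\wedge g^*\eta_0=0
\]
for all $g\in\Gamma$, wherever this is defined.

After clearing denominators, this is a polynomial identity in $g$ and $x$. A lattice in $\SO_0(n,1)$ is Zariski dense \cite{Bor}, so the identity holds for all $g\in\SO_0(n,1)$, and in particular for the rotations of $\bbR^{2m}$. Thus the wedge pairing vanishes on the $\SO(2m)$-submodule of $\Lambda^m\bbR^{2m}$ generated by $\eta_0$.

The real representation $\Lambda^m\bbR^{2m}$ is irreducible for odd $m$. For even $m$ it is the sum of the two eigenspaces of the Hodge star, which are irreducible and inequivalent. In both cases every submodule is invariant under the star. Hence $\eta_0\wedge*\eta_0=0$, a contradiction.
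\end{proof}

\section{Dehn filling and determinants}\label{sec:torsion}

Fix a smooth triangulation of $M_0$. Let $\mu_{p,\gamma}$ and $\mu_p$ be the spectral measures of the combinatorial Laplacians of $X_0$ and of $\widetilde M_0$. They have the same total mass, and are supported in an interval independent of $\gamma$. In this section we compare their logarithmic integrals.

\subsection{From forms to cochains}
We adapt the comparison of forms and cochains of \cite{Dod,GS}. The additional step is to remove the low frequencies along $\pa X_0$.

\begin{proposition}\label{prop:comb}
For $\ell\ge\ell_0$, all $p$ and all $\lambda>0$, we have $\mu_{p,\gamma}([0,\lambda^2])\le C\lambda^{2/3}$.
\end{proposition}

\begin{proof}
We first construct two cochain maps. Let $W$ be the Whitney map of a smooth partition of unity subordinate to the open stars, followed by pull-back under a smooth map $M\to M_0$ that is homotopic to the identity and equals $(s,x)\mapsto(0,x)$ for $s\ge0$.

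In the other direction, choose maps $f_u:M_0\to\operatorname{int}M_0$ homotopic to the identity. We take them to depend smoothly on $u$ in a Euclidean ball, with $u\mapsto f_u(z)$ a submersion for each $z$. Let $I\omega$ assign to a simplex the average of the integrals of $f_u^*\omega$ over it, with respect to a smooth compactly supported probability density in $u$. This is the pairing of $\omega$ with a smooth form compactly supported in the interior.

Both maps lift to $\Gamma$-equivariant cochain maps, which have finite propagation over $\widetilde M_0$. The transpose of $IW$ is an augmentation preserving endomorphism of the free resolution $C_*(\widetilde M_0;\bbR)$ of $\bbR$. Hence
\[
 IW=1+dH+Hd
\]
for a matrix $H$ over $\bbR\Gamma$. All three maps descend to $X_0$, with $L^2$-bounds independent of $\gamma$.

We may assume that $\lambda$ is small. Let $U$ be the spectral subspace of $p$-cochains for $[0,\lambda^2]$. For $c\in U$, both $\|dc\|$ and $\|d^*c\|$ are at most $\lambda\|c\|$, so
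\begin{equation}\label{eq:IW}
 \langle IWc,c\rangle\ge\tfrac12\|c\|^2 .
\end{equation}
Let $\alpha_c$ be the restriction of $Wc$ to $\pa X_0$, which is a union of flat cylinders $\bbS^1\times\bbR^{n-2}$. Put $\delta=\lambda^{1/4}$. By the Fourier transform, the spectral projection $\Pi$ for $[0,\delta^2]$ of the Hodge Laplacian $\Delta_\pa$ of $\pa X_0$ has $Q$-trace at most $C\delta^{n-2}$. So $U'=\{c\in U:\Pi\alpha_c=0\}$ satisfies
\[
 \dim_QU\le\dim_QU'+C\lambda^{3/4}.
\]

For $c\in U'$, put $f=1-\chi(s)$ and define a form on $X$ by
\[
 \omega_c=f\,Wc+df\wedge d^*\Delta_\pa^{-1}\alpha_c,\quad\text{so that}\quad
 d\omega_c=f\,Wdc+df\wedge d^*\Delta_\pa^{-1}\alpha_{dc}.
\]
Then $I\omega_c=IWc$, $\|\omega_c\|\le C\|c\|/\delta$ and $\|d\omega_c\|\le C\lambda\|c\|/\delta$.

Suppose that $\omega_c$ is orthogonal to the spectral subspace of $X$ for $[0,\Lambda^2]$. Then $\omega_c=d\sigma+\sigma'$, with $\|\sigma\|\le\|\omega_c\|/\Lambda$ and $\|\sigma'\|\le\|d\omega_c\|/\Lambda$. It follows that
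\[
 \langle IWc,c\rangle=\langle I\sigma,d^*c\rangle+\langle I\sigma',c\rangle\le\frac{C\lambda}{\delta\Lambda}\|c\|^2 .
\]
If $\Lambda=C'\lambda^{3/4}$ with $C'$ large, then \eqref{eq:IW} forces $c=0$. So $U'$ admits a bounded equivariant injection into that spectral subspace. By Proposition \ref{prop:radial}, Theorem \ref{thm:small} and the Hodge star, $\dim_QU'\le C\Lambda\log(1/\Lambda)\le C\lambda^{2/3}$.
\end{proof}

\subsection{Convergence of the determinants}

\begin{lemma}\label{lem:loop}
Every loop in $X_0$ of length less than $\pi\sinh(L/2)$ is contractible in $X$.
\end{lemma}

\begin{proof}
Cone off the loop in $Y$ from one of its points. Suppose that a segment of this cone contains a point $w$ of depth $L/2$. The loop then joins the two ends of the segment outside the hyperbolic ball $B(w,L/2)$, and these ends are in opposite directions from $w$. Outside this ball, the projection to the unit sphere at $w$ has Lipschitz constant at most $1/\sinh(L/2)$. This contradicts the bound on the length. So the cone lies in $\{s<L/2\}\subset X$.
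\end{proof}

\begin{theorem}\label{thm:det}
For $\ell\ge\ell_0$ and all $p$,
\[
 \Bigl|\int\log t\;d\mu_{p,\gamma}(t)-\int\log t\;d\mu_p(t)\Bigr|\le C\ell^{-1/8}.
\]
\end{theorem}

\begin{proof}
The combinatorial Laplacian is a fixed matrix over $\bbZ\Gamma$. By Lemma \ref{lem:loop}, the non-trivial elements of $N=\pi_1(X)$ have word length at least $c\sqrt\ell$ in $\Gamma$. Hence $\mu_{p,\gamma}$ and $\mu_p$ have the same moments up to some order $J\ge c'\sqrt\ell$. In particular $\mu_{p,\gamma}\to\mu_p$ weakly, so the bound of Proposition \ref{prop:comb} also holds for $\mu_p$. For either measure $\mu$ and any $u>0$, we then have
\[
 0\le\int\bigl(\log\max(t,u)-\log t\bigr)\,d\mu(t)=\int_0^u\mu([0,t])\frac{dt}t\le Cu^{1/3}.
\]
The function $\log\max(t,u)$ has Lipschitz constant $1/u$. By Jackson's theorem it is within $C/(uJ)$ of a polynomial of degree $J$ on an interval containing the supports. The difference in the statement is thus at most $C(u^{1/3}+1/(uJ))$, and we take $u=J^{-3/4}$.
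\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:det}, \eqref{eq:rho} and \eqref{eq:LS}, the $L^2$-torsion of the $Q$-space $X_0$ is
\[
 (-1)^m\tau_n\vol(M)+O(\ell^{-1/8}).
\]
The universal cover $\widetilde M_\gamma$ is the union of $X_0$ and the tubes. As $Q$-spaces, the tubes and their boundaries are induced from the $\bbZ^{n-2}$-spaces $D^2\times\bbR^{n-2}$ and $\bbS^1\times\bbR^{n-2}$. These are $L^2$-acyclic, with positive Novikov--Shubin invariants and vanishing $L^2$-torsion.

Proposition \ref{prop:comb} and the Mayer--Vietoris sequence \cite[Theorem 2.20]{Luck} show that $\widetilde M_\gamma$ is $L^2$-acyclic with positive Novikov--Shubin invariants. By the sum formula \cite[Theorem 3.93]{Luck}, the $L^2$-torsion of a union is the sum of those of the two pieces minus that of their intersection. So $\widetilde M_\gamma$ and $X_0$ have the same $L^2$-torsion.
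\end{proof}

Since Theorem \ref{thm:det} allows classes that are not primitive, it also gives a case of the approximation problem of \cite{LuckApp} along a chain of subgroups of infinite index.

\begin{corollary}
Fix non-zero $\gamma_i\in\pi_1(T_i)$, and let $N_k$ be the normal closure of the elements $\gamma_i^{k!}$. The $N_k$ form a decreasing chain with trivial intersection. In every degree, the Fuglede--Kadison determinants over $\Gamma/N_k$ of the combinatorial Laplacian of $M_0$ converge to its determinant over $\Gamma$.
\end{corollary}

\begin{proof}
The intersection is trivial by Lemma \ref{lem:loop}, and the convergence is Theorem \ref{thm:det}.
\end{proof}

\begin{thebibliography}{BFKM96}

\bibitem[And06]{And}
M.~T. Anderson, \emph{Dehn filling and Einstein metrics in higher dimensions}, J. Differential Geom. \textbf{73} (2006), 219--261.

\bibitem[AOS24]{AOS}
G.~Avramidi, B.~Okun, and K.~Schreve, \emph{$L^2$-Betti numbers of branched covers of hyperbolic manifolds}, arXiv:2412.09508, 2024.

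\bibitem[Bam12]{Bam}
R.~H. Bamler, \emph{Construction of Einstein metrics by generalized Dehn filling}, J. Eur. Math. Soc. \textbf{14} (2012), 887--909.

\bibitem[BH96]{BlH}
S.~A. Bleiler and C.~D. Hodgson, \emph{Spherical space forms and Dehn filling}, Topology \textbf{35} (1996), 809--833.

\bibitem[Bor60]{Bor}
A.~Borel, \emph{Density properties for certain subgroups of semi-simple groups without compact components}, Ann. of Math. (2) \textbf{72} (1960), 179--188.

\bibitem[BH99]{BH}
M.~R. Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem[BFKM96]{BFKM}
D.~Burghelea, L.~Friedlander, T.~Kappeler, and P.~McDonald, \emph{Analytic and Reidemeister torsion for representations in finite type Hilbert modules}, Geom. Funct. Anal. \textbf{6} (1996), 751--859.

\bibitem[Dod77]{Dod}
J.~Dodziuk, \emph{de Rham--Hodge theory for $L^2$-cohomology of infinite coverings}, Topology \textbf{16} (1977), 157--165.

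\bibitem[DX84]{DX}
H.~Donnelly and F.~Xavier, \emph{On the differential form spectrum of negatively curved Riemannian manifolds}, Amer. J. Math. \textbf{106} (1984), 169--185.

\bibitem[GS91]{GS}
M.~Gromov and M.~A. Shubin, \emph{Von Neumann spectra near zero}, Geom. Funct. Anal. \textbf{1} (1991), 375--404.

\bibitem[HS98]{HS}
E.~Hess and T.~Schick, \emph{$L^2$-torsion of hyperbolic manifolds}, Manuscripta Math. \textbf{97} (1998), 329--334.

\bibitem[Kam26]{Kam}
H.~Kammeyer, \emph{A counterexample to the determinant approximation conjecture}, arXiv:2609.15567, 2026.

\bibitem[L\"uc02]{Luck}
W.~L\"uck, \emph{$L^2$-invariants: theory and applications to geometry and $K$-theory}, Springer, 2002.

\bibitem[L\"uc16]{LuckApp}
W.~L\"uck, \emph{Approximating $L^2$-invariants by their classical counterparts}, EMS Surv. Math. Sci. \textbf{3} (2016), 269--344.

\bibitem[LS99]{LS}
W.~L\"uck and T.~Schick, \emph{$L^2$-torsion of hyperbolic manifolds of finite volume}, Geom. Funct. Anal. \textbf{9} (1999), 518--567.

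\bibitem[NZ85]{NZ}
W.~D. Neumann and D.~Zagier, \emph{Volumes of hyperbolic three-manifolds}, Topology \textbf{24} (1985), 307--332.

\bibitem[Olb02]{Olb}
M.~Olbrich, \emph{$L^2$-invariants of locally symmetric spaces}, Doc. Math. \textbf{7} (2002), 219--237.

\bibitem[Pan08]{Pan}
P.~Pansu, \emph{Cohomologie $L^p$ et pincement}, Comment. Math. Helv. \textbf{83} (2008), 327--357.

\bibitem[PS24]{PS}
N.~Petrosyan and B.~Sun, \emph{$L^2$-Betti numbers of Dehn fillings}, arXiv:2412.16090, 2024.

\bibitem[Put67]{Put}
C.~R. Putnam, \emph{Commutation properties of Hilbert space operators and related topics}, Springer, 1967.

\bibitem[Sch89]{Sch}
V.~Schroeder, \emph{A cusp closing theorem}, Proc. Amer. Math. Soc. \textbf{106} (1989), 797--802.

\bibitem[Thu79]{Thu}
W.~P. Thurston, \emph{The geometry and topology of three-manifolds}, Princeton lecture notes, 1979.

\end{thebibliography}

\end{document}
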